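\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathbf M}
\newcommand{\eps}{\varepsilon}

\title{Handles from two spirals on a leaf of a polynomial foliation of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goncharuk and Kudryashov proved that every polynomial foliation of $\C^2$ of degree $n\ge2$ can be approximated by foliations that have a leaf with at least $\frac{(n+1)(n+2)}2-4$ handles.
We give a short self-contained proof.
All the handles come from two spirals on one leaf, joined by many arcs.
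The topological rigidity theorem is replaced by a computation with one linear equation.
\end{abstract}

\section{Introduction}

Take a polynomial vector field
\[
  X=P(x,y)\,\partial_x+Q(x,y)\,\partial_y,\qquad \deg P,\ \deg Q\le n,
\]
with coprime $P$ and $Q$.
Its complex trajectories are the leaves of a singular foliation of $\C^2$.
We write $\cA_n$ for the space of these foliations.
Its topology is given by the coefficients of $X$, taken up to a common factor.

For $n\ge2$, a generic foliation in $\cA_n$ has dense leaves and is topologically rigid, see \cite{KhV,Il,Shch,N} and the book \cite{IY}.
Less is known about the topology of the leaves.
Anosov's conjecture predicts that generically all but countably many of them are discs.
For generic analytic vector fields, the leaves are discs and countably many cylinders \cite{F,K}.
On the other hand, Volk \cite{V} showed that separatrix connections occur on a dense subset of $\cA_n$, and Goncharuk and Kudryashov showed the same for leaves with handles.

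\begin{theorem}[{\cite[Theorem 1]{GK}}]\label{thm:main}
Let $n\ge2$ and $g=\frac{(n+1)(n+2)}2-4$.
The foliations that have a leaf with at least $g$ handles form a dense subset of $\cA_n$.
\end{theorem}

The purpose of this article is a simpler proof of Theorem~\ref{thm:main}.
The other result of \cite{GK}, on symmetric foliations, is independent of it and is not considered here.

In \cite{GK}, each handle is built from two hyperbolic limit cycles, which are checked arc by arc to meet exactly once.
The handles are then brought to a common leaf.
This requires the density of limit cycles, the generic non-commutativity of the monodromy, a version of Volk's theorem with control of derivatives, and the rigidity theorem of Ilyashenko, Shcherbakov and Nakai.

We use a different configuration.
From one marked point, we follow its leaf along two spirals that wind, in the same direction, around two singular points at infinity.
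Any $2g+1$ paths between the spirals, each much closer to the line at infinity than the previous one, force genus $g$ (Lemma~\ref{lem:handles}).
The paths may intersect themselves and the spirals, and their holonomy plays no role.
The first path passes through the marked point, and each further path costs one parameter (Lemma~\ref{lem:chain}).
The only rigidity we need concerns holomorphic families, and we prove it directly (Lemma~\ref{lem:rigid}).
Beyond the definition of monodromy, we use only the classical theorems of Koenigs, Kronecker, Hurwitz and Hartogs, and the Nullstellensatz.

Several ideas are borrowed.
The use of a dense semigroup of multipliers goes back to \cite{KhV,Il}.
The alternative behind Lemma~\ref{lem:chain} (either some ratio varies, or the monodromy group is constant) and the test points in its proof come from \cite{V} and \cite[Sec.~2.7]{GK}.
Spending parameters one at a time, ever closer to infinity, is also the strategy of \cite{GK}.
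Spirals around a singular point were used in \cite{GK2} to construct limit cycles.
Lemma~\ref{lem:rigid} is an infinitesimal form of Ilyashenko's rigidity theorem \cite{Il}.
Its proof is in the spirit of G\'omez-Mont's approach through unfoldings \cite{GM}, and \eqref{eq:sigma} is Suwa's equation of a first order unfolding, see \cite{Su,Mo}.

\section{Preliminaries}

\subsection{Genus of a leaf}

A surface has \emph{at least $g$ handles} if it contains $g$ pairwise disjoint subsets homeomorphic to the punctured torus.
We shall detect handles by a standard computation, the one that gives the genus of the Seifert surface of the $(2,2g+1)$ torus knot.
All arcs below are piecewise smooth.

\begin{lemma}\label{lem:ladder}
Let $R_1$, $R_2$ be disjoint simple oriented arcs on an oriented surface $L$.
Let $I_0,\dots,I_{2g}$ be pairwise disjoint simple arcs that join $R_1$ to $R_2$ and meet $R_1\cup R_2$ only at their ends.
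Suppose that
\begin{itemize}
\item along each of $R_1$, $R_2$, these ends come in the order $0,1,\dots,2g$;
\item the arcs $I_k$ are all attached on the left of both $R_1$ and $R_2$, or all on the right of both.
\end{itemize}
Then $L$ has at least $g$ handles.
\end{lemma}

\begin{proof}
Thicken $R_1$, $R_2$ to discs, and the arcs $I_k$ to bands.
We get a connected oriented surface $\Sigma\subset L$ with $\chi(\Sigma)=2-(2g+1)$.
The bands have the same cyclic order on the oriented boundaries of the two discs.
So a suitably oriented boundary curve of $\Sigma$, after running along band $k$, runs in the opposite direction along band $k+1 \pmod{2g+1}$.
Since $2g+1$ is odd, it passes along both sides of every band before closing up.
Thus $\partial\Sigma$ is connected, and $\chi(\Sigma)=1-2g$ shows that $\Sigma$ has genus $g$.
\end{proof}

\subsection{Extension to infinity}

Denote by $P_k$, $Q_k$, $X_k$ the homogeneous components of degree $k$, and put
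\[
  p(v)=P_n(1,v),\qquad h(v)=vP_n(1,v)-Q_n(1,v).
\]
In the chart $(u,v)=(1/x,y/x)$ of $\C P^2$ the foliation is given by
\begin{equation}\label{eq:uv}
  \frac{du}{dv}=u\left(\frac{p(v)}{h(v)}+O(u)\right).
\end{equation}
Generically, $h$ has degree $n+1$ and simple roots $a_1,\dots,a_{n+1}$.
These roots are the singular points on the line at infinity, and the rest of this line is a leaf $L_\infty$.
We always scale $X$ so that $h$ is monic.
Then $p$ is monic of degree $n$, and
\[
  \frac{p(v)}{h(v)}=\sum_{j=1}^{n+1}\frac{\lambda_j}{v-a_j},\qquad \sum_{j=1}^{n+1}\lambda_j=1.
\]
This formula recovers $X_n$ from the $a_j$ and $\lambda_j$.
Hence $a_1,\dots,a_{n+1}$, $\lambda_1,\dots,\lambda_n$ and the $n(n+1)$ coefficients of $X_0,\dots,X_{n-1}$ are local coordinates on $\cA_n$.
Their number is $(n+1)(n+2)-1=2g+7$.

We shall work in an open dense subset of $\cA_n$ where, in addition,
\begin{itemize}
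\item[(G1)] no $\lambda_j$ is real;
\item[(G2)] $P$, $Q$ and $\dv X=P_x+Q_y$ have no common zero in $\C^2$.
\end{itemize}
Condition (G2) is indeed generic.
It fails at a given point under three independent linear conditions on $X$, and the point has two coordinates, so the exceptional fields lie in a proper algebraic subset.
Note that $P_n$ and $Q_n$ are coprime, because $\deg p=n$ and $p(a_j)=\lambda_jh'(a_j)\ne0$.

Since $n+1\ge3$, two of the numbers $\operatorname{Im}\lambda_j$ have the same sign.
Let them be the first two.
Then $\lambda_2=\alpha\lambda_1+\beta$ with $\alpha>0$ and $\beta\in\mathbb R$.
After a small change of $\lambda_2$,
\begin{itemize}
\item[(G3)] $1$, $\alpha$, $\beta$ are linearly independent over $\mathbb Q$.
\end{itemize}
It is therefore enough to approximate a foliation $\cF_0$ that satisfies (G1)--(G3).
We fix $\cF_0$ and an arbitrarily small coordinate polydisc $\cU\ni\cF_0$ in which (G1) and (G2) hold.

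\subsection{Monodromy group}

In the $v$-plane, choose disjoint closed discs centered at the points $a_j(\cF_0)$, with boundary circles $C_j$, and a point $O$ outside them.
Join $O$ to the circles by simple arcs $\ell_j$ that meet each other only at $O$, and meet the discs only at their other ends.
Orient all the circles counterclockwise if $\operatorname{Im}\lambda_1>0$, and all clockwise otherwise.
The loops $\gamma_j=\ell_jC_j\ell_j^{-1}$ generate $\pi_1(L_\infty,O)$ for every $\cF\in\cU$.

Let $S=\{v=O\}$ be the cross-section with coordinate $u$, and let $\Delta=\{|u|<\rho\}\subset S$ be a small disc.
By \eqref{eq:uv}, the loop $\gamma_j$ has a unique lift $\gamma_j[z]$ to the leaf through $z\in\Delta$ that starts at $z$.
Its endpoint is $\M_j(z)\in S$.
The \emph{monodromy maps} $\M_j$ are univalent in $\Delta$, fix $0$, and depend holomorphically on $\cF\in\cU$.
Their multipliers are $\mu_j=\M_j'(0)=\exp(\pm2\pi i\lambda_j)$, where the sign is that of $\operatorname{Im}\lambda_1$.
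In particular, $|\mu_1|<1$ and $|\mu_2|<1$.

After shrinking $\Delta$ and $\cU$, there are constants $\theta<1\le\kappa$ such that on $\cU\times\Delta$
\begin{equation}\label{eq:contract}
  |\M_1(z)|,\ |\M_2(z)|\le\theta|z|,\qquad |\M_j(z)|\le\kappa|z|\quad\text{for all }j.
\end{equation}
By Koenigs' theorem \cite[\S8]{Mi}, we may also assume that the limits
\begin{equation}\label{eq:koenigs}
  \varphi_j=\lim_{r\to\infty}\mu_j^{-r}\M_j^r,\qquad j=1,2,
\end{equation}
exist uniformly on $\cU\times\Delta$.
They are holomorphic there, are univalent in $\Delta$, and satisfy $\varphi_j(0)=0$ and $\varphi_j\circ\M_j=\mu_j\varphi_j$.

The multipliers of $\cF_0$ have the following property:
\begin{equation}\label{eq:dense}
  \text{for each $\nu\in\C^*$ there are integers $r,s\to+\infty$ such that }\mu_1^r\mu_2^{-s}\to\nu.
\end{equation}
Indeed, write $\nu=\exp(\pm2\pi i(\xi\lambda_1+\eta))$ with real $\xi$, $\eta$.
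By (G3) and Kronecker's theorem, the sequence $(s\alpha,s\beta)$, $s\in\mathbb N$, is dense in $\mathbb R^2/\mathbb Z^2$.
So there are integers $s\to+\infty$, $r$ and $l$ with $r-s\alpha\to\xi$ and $l-s\beta\to\eta$.
Then $r\to+\infty$ because $\alpha>0$, and $r\lambda_1-s\lambda_2+l\to\xi\lambda_1+\eta$.

\subsection{Rigidity of marked foliations}

A \emph{marked foliation} is a pair $(\cF,b)\in\cU\times(\Delta\setminus\{0\})$.
It determines a coordinate on $\Delta$,
\[
  \psi=\varphi_1/\varphi_1(b).
\]
The number $6$ in the next lemma is the dimension of the affine group of $\C^2$.

\begin{lemma}\label{lem:rigid}
Let $\cM$ be a complex submanifold of $\cU\times(\Delta\setminus\{0\})$.
Suppose that for each $j$ the germ of $\psi\circ\M_j\circ\psi^{-1}$ at $0$ is the same for all points of $\cM$.
Then $\dim\cM\le6$.
\end{lemma}

\begin{proof}
Fix a point of $\cM$.
For a tangent vector to $\cM$ at this point, denote by $\delta$ the derivative along this vector, the phase variables being fixed.
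We shall associate with the vector a function $\sigma$ that depends on it linearly and injectively, and belongs to a space of dimension $6$.

\paragraph{Construction of $\sigma$.}
Extend $\psi$ from $S$ to a first integral $H$, constant on local leaves, and continue $H$ along paths in $L_\infty$.
Each branch is holomorphic in the parameters near the chosen point of $\cM$.
It vanishes on $L_\infty$, and $dH\ne0$ there.
Define $K$ by
\[
  dH=K\omega,\qquad \omega=P\,dy-Q\,dx.
\]
Any other branch has the form $G\circ H$, where $G$ is a word in the germs $\psi\circ\M_j^{\pm1}\circ\psi^{-1}$.
By assumption, $G$ does not depend on the parameters.
So a change of branch multiplies both $\delta H$ and $K$ by $G'(H)$, and
\[
  \sigma=\frac{\delta H}{K}
\]
is a single-valued meromorphic function near $L_\infty$.

We have $u^{n+2}\omega=-h(v)\,du+O(u)$, and similarly in the chart $(1/y,x/y)$.
Hence $K$ has a zero of order exactly $n+2$ at every point of $L_\infty$, and no other zeros nearby.
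Since $\delta H$ vanishes on $L_\infty$, the function $\sigma$ has a pole of order at most $n+1$ along $L_\infty$.

The identity $d(K\omega)=0$ reads $X(K)=-K\dv X$.
Differentiating $X(H)=0$, we get $X(\delta H)=-K\omega(\delta X)$.
Together these give
\begin{equation}\label{eq:sigma}
  X(\sigma)-\sigma\dv X=Q\,\delta P-P\,\delta Q.
\end{equation}

\paragraph{The function $\sigma$ is a polynomial.}
Expand $\sigma(\tau x,\tau y)=\sum_{d\le n+1}\tau^d\sigma_d(x,y)$ at $\tau=\infty$.
Each $\sigma_d$ is homogeneous of degree $d$ and holomorphic off the lines $y=a_jx$.
We prove by descending induction on $d$ that it is a polynomial.

Assume this for all larger indices.
The terms of degree $d+n-1$ in \eqref{eq:sigma} show that $X_n(\sigma_d)-\sigma_d\dv X_n$ is a polynomial.
Write $\sigma_d=x^dw(v)$.
Then
\[
  X_n(\sigma_d)=x^{d+n-1}(d\cdot pw-hw'),\qquad \dv X_n=x^{n-1}\bigl((n+1)p-h'\bigr),
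\]
so $hw'+\bigl((n+1-d)p-h'\bigr)w$ is a polynomial in $v$.
Near $a_j$, put $t=v-a_j$ and divide by $h/t$.
We find that $tw'+c(t)w$ is holomorphic at $t=0$, where $c$ is holomorphic and
\[
  c(0)=(n+1-d)\lambda_j-1.
\]
Multiplying $w$ by the non-vanishing holomorphic function $\exp\int_0^t\frac{c(\zeta)-c(0)}{\zeta}\,d\zeta$, we may replace $c$ by $c(0)$.
Now the Laurent coefficients of $w$ satisfy $(k+c(0))w_k=0$ for $k<0$.
By (G1), $c(0)$ is either non-real or equal to $-1$.
Thus $w_k=0$ for $k<0$, and $w$ is holomorphic at $a_j$.

So $\sigma_d$ extends to $\C^2\setminus\{0\}$, and to $\C^2$ by Hartogs' theorem.
Being homogeneous, it is a polynomial, and it is zero if $d<0$.
Hence $\sigma$ is a polynomial of degree at most $n+1$.

\paragraph{The space of dimension $6$.}
By \eqref{eq:sigma}, $\sigma\dv X$ belongs to the ideal $(P,Q)$.
By (G2) and the Nullstellensatz, $\dv X$ is invertible modulo this ideal.
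Therefore
\[
  \sigma=AP+BQ
\]
for some polynomials $A$, $B$.
Choose them with the least $k=\max(\deg A,\deg B)$.
If $k>1$, then the terms of degree $n+k$ cancel: $A_kP_n+B_kQ_n=0$.
Since $P_n$ and $Q_n$ are coprime, $(A_k,B_k)=(EQ_n,-EP_n)$ for a homogeneous polynomial $E$.
Then the pair $(A-EQ,B+EP)$ has smaller degree, a contradiction.
So $A$ and $B$ are affine, and $\sigma$ lies in a fixed space of dimension $6$.

\paragraph{Injectivity.}
Suppose that $\sigma=0$.
Then $Q\,\delta P=P\,\delta Q$ by \eqref{eq:sigma}.
As $P$ and $Q$ are coprime and $\deg P=n$, the field $\delta X$ is a constant multiple of $X$.
As $h$ is monic, $\delta X=0$, and so $\delta\varphi_1=0$.
Next, $\delta H=0$ gives
\[
  0=\delta\psi=-\frac{\varphi_1'(b)\,\delta b}{\varphi_1(b)}\,\psi ,
\]
hence $\delta b=0$.
Thus the tangent vector is zero.
\end{proof}

\section{A leaf with many handles}

Let $\cM_0$ be the manifold of marked foliations $(\cF,b)$ such that $\cF$ has the same $\lambda_1$ and $\lambda_2$ as $\cF_0$.
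It is connected, the multipliers $\mu_1$, $\mu_2$ are constant on it and satisfy \eqref{eq:dense}, and
\[
  \dim\cM_0=(2g+7)-2+1=2g+6.
\]

\begin{definition}
A \emph{chain} for $(\cF,b)$ is a finite sequence $z_0,\dots,z_N$, $N\ge0$, of points of the punctured disc $0<|u|\le|b|$ such that
\begin{itemize}
\item $z_0=\M_1^m(b)$ and $z_N=\M_2^s(b)$ for some $m,s\ge0$;
\item each $z_{i+1}$ is the image of $z_i$ under one of the maps $\M_j$.
\end{itemize}
A sequence of chains is \emph{nested} if all points of each chain are closer to $0$ than all points of the preceding one.
\end{definition}

For example, the single point $b$ is a chain.
The theorem follows from two lemmas.

\begin{lemma}\label{lem:handles}
If $(\cF,b)$ has $2g+1$ nested chains, then the leaf through $b$ has at least $g$ handles.
\end{lemma}

\begin{lemma}\label{lem:chain}
Let $\cM\subset\cM_0$ be a connected complex submanifold with $\dim\cM\ge7$, and let $\eps>0$.
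Then there is a non-empty connected submanifold $\cM'\subset\cM$ of codimension one such that each point of $\cM'$ has a chain in the disc $|u|<\eps$, and this chain depends holomorphically on the point.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} modulo Lemmas~\ref{lem:handles} and~\ref{lem:chain}]
For $k=0,\dots,2g$ we construct a non-empty connected submanifold $\cM_k\subset\cM_0$ of dimension $2g+6-k$ whose points have $k+1$ nested chains, depending holomorphically on the point.
On $\cM_0$ we take the chain $b$.
If $k<2g$, then $\dim\cM_k\ge7$.
Shrink $\cM_k$ so that its chains stay outside some disc $|u|<\eps$.
Lemma~\ref{lem:chain} then gives $\cM_{k+1}$ and the next chain.

By Lemma~\ref{lem:handles}, any point of $\cM_{2g}$ provides a foliation in $\cU$ having a leaf with at least $g$ handles.
Since $\cU$ is an arbitrarily small neighborhood of $\cF_0$, the theorem follows.
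\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:handles}]
Each lift $\gamma_j[z]$ consists of a lift of $C_j$, which we call a \emph{turn}, and two lifts of $\ell_j$, which we call \emph{legs}.
The legs join the ends of the turn to $z$ and to $\M_j(z)$.
By uniqueness of lifting, $\gamma_j[z]$ and $\gamma_i[z']$ are disjoint unless they have a common endpoint in $S$.

For $j=1,2$, the turns of the lifts $\gamma_j[\M_j^k(b)]$, $k\ge0$, form a spiral $R_j$ on the leaf through $b$.
Its $k$-th vertex is joined by a leg to $\M_j^k(b)$.
The numbers $|\M_j^k(b)|$ strictly decrease, so $R_j$ has no self-intersections.
The two spirals lie over different circles, hence they are disjoint.

A chain defines a path from $R_1$ to $R_2$: take the leg from $R_1$ to $z_0$, then the lifts that join $z_i$ to $z_{i+1}$, then the leg from $z_N$ to $R_2$.
Nested chains have no common points, so their paths are pairwise disjoint.
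Number the chains from $0$ to $2g$.
In the path of the $k$-th chain, choose a shortest sequence of legs and turns that leads from $R_1$ to $R_2$.
It is a simple arc $I_k$ that meets the spirals only at its ends.

If the turn of $\gamma_j[z]$ touches $R_j$, then either it is a part of $R_j$, or $\M_j(z)=b$.
The latter is impossible for a point $z$ of a chain, because $|z|\le|b|$.
So $I_k$ begins and ends with legs, and these legs join the spirals to points of the $k$-th chain.
Since the chains are nested, the ends of $I_0,\dots,I_{2g}$ come in this order along both spirals.

Finally, the projection $(u,v)\mapsto v$ is a local biholomorphism of the leaf near our curves, so it preserves orientation.
The arcs $\ell_1$, $\ell_2$ approach $C_1$, $C_2$ from outside, and these circles are oriented in the same way.
Thus all the $I_k$ are attached on the same side of both spirals.
Lemma~\ref{lem:ladder}, applied to finite pieces of the spirals (prolonged slightly backwards), completes the proof.
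\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Choose $m_0$ such that $\kappa\theta^{m_0}<\min(1,\eps/\rho)$.
For $m\ge m_0$ and $j=1,\dots,n+1$, consider the holomorphic functions on $\cM$
\[
  z_{j,m}=\M_j\bigl(\M_1^m(b)\bigr),\qquad f_{j,m}=\frac{\varphi_2(b)}{\varphi_1(z_{j,m})}.
\]
By \eqref{eq:contract}, the point $\M_1^m(b)$ and the forward $\M_1$-orbit of $z_{j,m}$ lie in the punctured disc $0<|u|<\min(|b|,\eps)$.
In particular, $f_{j,m}$ is well defined and has no zeros.

\paragraph{Some $f_{j,m}$ is non-constant.}
We have $\psi(\M_1^m(b))=\mu_1^m$ and $\psi(z_{1,m})=\mu_1^{m+1}$, hence
\[
  (\psi\circ\M_j\circ\psi^{-1})(\mu_1^m)=\psi(z_{j,m})=\mu_1^{m+1}\,\frac{f_{1,m}}{f_{j,m}}.
\]
Suppose that all $f_{j,m}$ are constant.
Then the maps $\psi\circ\M_j\circ\psi^{-1}$ that correspond to any two points of $\cM$ agree on the sequence $\mu_1^m\to0$, so they have the same germ.
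This contradicts Lemma~\ref{lem:rigid}.

\paragraph{Closing the chain.}
Fix $j$, $m$ such that $f_{j,m}$ is non-constant.
Let $\nu$ be one of its values, and put $z=z_{j,m}$.
Take $r,s\to+\infty$ as in \eqref{eq:dense}.
By \eqref{eq:koenigs},
\[
  \mu_2^{-s}\bigl(\M_1^r(z)-\M_2^s(b)\bigr)
  =\mu_1^r\mu_2^{-s}\cdot\mu_1^{-r}\M_1^r(z)-\mu_2^{-s}\M_2^s(b)
  \longrightarrow\nu\varphi_1(z)-\varphi_2(b)
\]
locally uniformly on $\cM$.
The limit equals $\varphi_1(z)(\nu-f_{j,m})$, so it has a zero but does not vanish identically.
Apply Hurwitz's theorem on a holomorphic disc through this zero on which the limit is non-constant.
It shows that for some $r$ and $s$ the equation
\[
  \M_1^r(z)=\M_2^s(b)
\]
defines a non-empty proper analytic subset of $\cM$, that is, a hypersurface.
Let $\cM'$ be a connected open piece of its smooth part.
On $\cM'$, the required chain is
\[
  \M_1^m(b),\quad z,\quad \M_1(z),\quad\dots,\quad \M_1^r(z)=\M_2^s(b).\qedhere
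\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{F} T.~Firsova, Topology of analytic foliations in $\C^2$. The Kupka--Smale property, \emph{Proc. Steklov Inst. Math.} 254 (2006), 152--168.

\bibitem{K} T.~Golenishcheva-Kutuzova, A generic analytic foliation in $\C^2$ has infinitely many cylindrical leaves, \emph{Trudy Mat. Inst. Steklova} 254 (2006), 192--195.

\bibitem{GM} X.~G\'omez-Mont, The transverse dynamics of a holomorphic flow, \emph{Ann. of Math.} 127 (1988), 49--92.

\bibitem{GK} N.~Goncharuk, Yu.~Kudryashov, Genera of non-algebraic leaves of polynomial foliations of $\C^2$, \emph{Mosc. Math. J.} 18 (2018), no.~1, 63--83; arXiv:1407.7878.

\bibitem{GK2} N.~Goncharuk, Yu.~Kudryashov, Cheap complex limit cycles, arXiv:1702.00897.

\bibitem{Il} Yu.~Ilyashenko, Topology of phase portraits of analytic differential equations on a complex projective plane, \emph{Trudy Sem. Petrovsk.} 4 (1978), 83--136.

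\bibitem{IY} Yu.~Ilyashenko, S.~Yakovenko, \emph{Lectures on Analytic Differential Equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{KhV} M.~Khudai-Verenov, A property of the solutions of a differential equation, \emph{Mat. Sb.} 56 (1962), 301--308.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{Mo} A.~Molinuevo, Unfoldings and deformations of rational and logarithmic foliations, arXiv:1404.2963.

\bibitem{N} I.~Nakai, Separatrices for non solvable dynamics on $\C,0$, \emph{Ann. Inst. Fourier} 44 (1994), 569--599.

\bibitem{Shch} A.~Shcherbakov, Topological and analytic conjugation of noncommutative groups of germs of conformal mappings, \emph{Trudy Sem. Petrovsk.} 10 (1984), 170--196.

\bibitem{Su} T.~Suwa, Unfoldings of complex analytic foliations with singularities, \emph{Japan. J. Math.} 9 (1983), 181--206.

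\bibitem{V} D.~Volk, The density of separatrix connections in the space of polynomial foliations in $\C P^2$, \emph{Proc. Steklov Inst. Math.} 254 (2006), 169--179.

\end{thebibliography}
\end{document}
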